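\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\Large Planar traveling waves to a logarithmic chemotaxis model\\ in domains of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small\textbf{Abstract}: We consider the Keller--Segel model with logarithmic sensitivity, linear consumption, and linear or fast diffusion of cells. Its planar traveling waves have a vacuum end state. For linear diffusion, Chae and Choi proved that these waves are stable on a thin two-dimensional cylinder when the chemical diffusivity $\varepsilon$ is small, and they left open whether the thinness can be removed. We remove it. For all $0\le\varepsilon\le\chi$, where $\chi$ is the chemotactic coefficient, waves of any amplitude are nonlinearly asymptotically stable in every dimension, on cylinders of any width and in the whole space. In $\R^d$ with $d\ge3$, no zero-mass condition is needed. The proof is an energy method with weights that are singular at the vacuum. It uses a vector anti-derivative whose basic estimate does not depend on the cross-section, and an explicit weight for the chemical.

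\textbf{AMS (2020) Subject Classification}: 35C07, 35B35, 35Q92, 92C17
\end{quote}

\section{Introduction}

{\bf Models and background}. We study the chemotaxis system
\begin{equation}\label{model}
\left\{\begin{aligned}
u_t&=\Delta u^p-\chi\nabla\cdot(u\nabla\ln w),\\
w_t&=\varepsilon\Delta w-uw,
\end{aligned}\right.
\qquad x=(x_1,y)\in\Omega:=\R\times\Gamma .
\end{equation}
The cross-section $\Gamma$ is a product of $d-1$ factors, each of which is a line or a circle of arbitrary length. Thus $\Omega$ may be a periodic cylinder, a periodic slab or $\R^d$. The unknowns are the density $u$ of cells and the concentration $w$ of a chemical which they consume. The constant $\chi>0$ is the chemotactic coefficient, and $\varepsilon\ge0$ is the diffusivity of the chemical. The diffusion of cells is linear if $p=1$ and fast if $0<p<1$. The logarithmic sensitivity goes back to the model of Keller and Segel \cite{KS} for the bacterial bands observed by Adler \cite{Adler}. Systems of this form also describe the onset of tumor angiogenesis \cite{LSN}.

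In one dimension there is a good theory of traveling waves when $\varepsilon$ is zero or small. For $p=1$ and $\varepsilon=0$, the waves were constructed by Wang and Hillen \cite{WH}. Their stability was proved by T.~Li and Wang \cite{LW} away from vacuum, and by Jin, J.~Li and Wang \cite{JLW} for a vacuum end state. Small $\varepsilon>0$ was treated in \cite{LLW}, and large rough data in \cite{PW}. X.~Li, D.~Li, J.~Li and Mei \cite{LLLM} proved existence and stability for fast diffusion with $\varepsilon=0$. Their weighted energy method is the starting point of the present paper.

Much less is known in several dimensions; see the survey \cite{Wang}. A planar front may be stable on the line and still develop transverse ripples, as was found for saturating sensitivities in \cite{AMD}. The closest results to ours concern $d=2$, $p=\chi=1$ and a circle $\Gamma$ of length $\lambda$. Chae, Choi, Kang and Lee \cite{CCKL} proved nonlinear stability for $\varepsilon=0$ and small $\lambda$. Chae and Choi \cite{CC} extended this to small $\varepsilon>0$, provided that $s\lambda$ is below an absolute constant, where $s$ is the wave speed. On a given cylinder this admits only weak waves, and it excludes the whole plane. They single out the removal of the smallness of $\lambda$ as a very challenging problem \cite[Section 1.2]{CC}.

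{\bf Traveling waves and singularities}. A planar traveling wave of \eqref{model} is a solution $(U,W)(x_1-st)$ with $s>0$ and
\begin{equation}\label{ends}
(U,W)(-\infty)=(u_-,0),\qquad (U,W)(+\infty)=(0,w_+),\qquad u_-,\,w_+>0 .
\end{equation}
Both end states are singular. The sensitivity blows up at $-\infty$. At $+\infty$ the density vanishes, so the coupling that damps $\nabla\ln w$ degenerates, and for $p<1$ the diffusivity is unbounded. We show the following for $0<p\le1$.
\begin{itemize}
\item[(i)] For every $\varepsilon\ge0$ and all $u_-,w_+>0$, there is a monotone wave (Theorem \ref{T3}).
\item[(ii)] If $0\le\varepsilon\le\chi$, this wave is nonlinearly asymptotically stable for every $d$ and every $\Gamma$ (Theorem \ref{T4}).
\end{itemize}
Statement (ii) settles the problem of Chae and Choi, and it replaces their smallness condition on $\varepsilon$ by the explicit range $0\le\varepsilon\le1$. To our knowledge it is also the first stability result for these waves in the whole space, and the first with fast diffusion when $d\ge2$ or $\varepsilon>0$.

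{\bf Strategies for treating singularities and width}. The idea taken from \cite{LLLM} is to integrate the perturbation and to measure it with singular weights built from the wave. These weights are tuned so that a $2\times2$ quadratic form in the basic estimate is positive. Two obstacles arise for \eqref{model}.

The first is the anti-derivative. Write $u=U+\nabla\cdot\phi$ and $w=We^{-\psi}$. The field $\phi$ is determined only up to a divergence-free field. In \cite{CCKL,CC} it solves a vector heat equation. This produces an indefinite term containing $\phi^1\partial_y\phi^2$, which is absorbed by the Poincar\'e inequality on a short circle. We let $\phi_t$ be the flux itself. For $p=1$ and $\varepsilon=0$, the linearized equations in the moving frame are then
\[
\phi_t=U\nabla\Big(\frac{\nabla\cdot\phi}{U}+\chi\psi\Big),\qquad \psi_t=s\partial_1\psi+\nabla\cdot\phi,
\]
and on any $\Omega$ they give
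\[
\frac12\ddt\int\Big(\frac{|\phi|^2}{U}+\chi\psi^2\Big)+\int\frac{(\nabla\cdot\phi)^2}{U}=0 .
\]
This is a linearized form of the gradient flow structure of Otto \cite{Otto}. Only the divergence of $\phi$ is dissipated, so we arrange the nonlinear argument to use no other derivative of $\phi$.

The second obstacle is the chemical diffusion. It adds a compressive drift to the equation for $\psi$, and hence a term of the wrong sign, which is absorbed in \cite{LLW,CC} by taking $\varepsilon$ small. We give $\psi$ its own singular weight, an explicit rational function of $W'/W$. This destroys the cancellation between the two equations. Positivity is restored by a Hardy inequality, obtained from the classical ground state substitution with the translation mode of the wave. The remaining condition is a cubic inequality in one variable.

We mention some further related work. The anti-derivative method for viscous shocks is due to Goodman \cite{Goodman} and Kawashima and Matsumura \cite{KM}, and the weight $1/U$ was used in \cite{JLW}. For $p=1$ and $\varepsilon=0$, Choi, Kang, Kwon and Vasseur \cite{CKKV} developed a relative entropy method for weak waves with positive end states, which needs no mass condition. S.~Liu and J.~Li have applied that method to planar waves of the same system in three dimensions under general perturbations; see the account in \cite{LL}.

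Section \ref{S2} contains the main results. The waves are constructed in Section \ref{S3}, and their stability is proved in Section \ref{S4}.

\section{Preliminaries and main results}\label{S2}

We first remove the logarithm and normalize the constants. Given $u_-,w_+>0$, set
\begin{equation}\label{const}
s=\chi\sqrt{\frac{u_-}{\chi+\varepsilon}},\quad \bar u=\frac{s^2}{\chi},\quad \kappa=p\bar u^{p-1},\quad \delta=\frac{\varepsilon}{\chi},\quad \nu=\frac{\varepsilon}{\kappa}.
\end{equation}
Either $\nu=\delta=0$, or both are positive. Put
\begin{equation}\label{change}
u=\bar u\,n,\quad w=w_+e^{-\kappa a/\chi},\quad (z,\tilde y,\tilde t)=\frac s\kappa\,(x_1-st,\;y,\;st).
\end{equation}
After dropping the tildes and rescaling $\Gamma$, the system \eqref{model} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
n_t&=\nabla\cdot\big(\tfrac1p\nabla n^p+n(e_1+\nabla a)\big),\\
a_t&=\nu\Delta a+a_z-\delta|\nabla a|^2+n,
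\end{aligned}\right.
\end{equation}
where $e_1$ is the unit vector in the $z$ direction. A pair $(N,A)(z)$ with $N>0$ is a steady state with zero flux if and only if $N$ and $Q:=-A'$ satisfy
\begin{equation}\label{ode}
N'=-N^{2-p}(1-Q),\qquad \nu Q'=N-Q-\delta Q^2 .
\end{equation}

\begin{theorem}\label{T1}
Let $0<p\le1$. Up to translation, \eqref{ode} has exactly one solution with $N>0$, $(N,Q)(-\infty)=(1+\delta,1)$ and $(N,Q)(+\infty)=(0,0)$. It is smooth and satisfies
\[
N'<0,\qquad Q'<0,\qquad N\le Q+\delta Q^2,\qquad \int_0^\infty Q\,\mathrm dz<\infty .
\]
\end{theorem}

We fix one such solution and set $A(z)=\int_z^\infty Q$.

An integral without a domain is taken over $\Omega$. For a positive weight $g(z)$, the space $H^k_g$ has the norm
\[
\|f\|_{k,g}^2=\sum_{|\alpha|\le k}\int g\,|\partial^\alpha f|^2 .
\]
We write $L^2_g=H^0_g$ and $\|f\|_g=\|f\|_{0,g}$. The norms of $L^2$ and $H^k$ are $\|\cdot\|$ and $\|\cdot\|_k$. Throughout, $d\ge1$, $m>d/2$ is an integer, and
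\[
\beta=\begin{cases}1/2,& p=1,\\ 1,& 0<p<1.\end{cases}
\]

\begin{theorem}\label{T2}
Let $0<p\le1$ and $0\le\delta\le1$, and put $\rho_1=N^{-1}$, $\rho_2=N^{-2\beta}$, $\rho_3=Q^{-1}$. There are $c_0,C>0$ with the following property. If $n_0=N+\nabla\cdot\phi_0$, $a_0=A+\psi_0$ and
\[
I_0:=\|\phi_0\|_{\rho_1}+\|n_0-N\|_{m,\rho_2}+\|\psi_0\|_{m+1,\rho_3}\le c_0,
\]
then \eqref{sys} has a unique global solution with data $(n_0,a_0)$ in the class
\begin{equation}\label{class}
\begin{aligned}
&n-N\in C([0,\infty);H^m_{\rho_2}),&& \nabla(n-N)\in L^2_{\rm loc}([0,\infty);H^m_{N^{p-1}\rho_2}),\\
&a-A\in C([0,\infty);H^{m+1}_{\rho_3}),&& \nu(a-A)\in L^2_{\rm loc}([0,\infty);H^{m+2}_{\rho_3}).
\end{aligned}
\end{equation}
It satisfies $\|n-N\|_{m,\rho_2}+\|a-A\|_{m+1,\rho_3}\le CI_0$ for all $t\ge0$, and
\begin{equation}\label{conv}
\sup_\Omega\big(|n-N|+|a-A|+|\nabla(a-A)|\big)\to0\quad\text{as }t\to\infty .
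\end{equation}
The constants $c_0$ and $C$ depend on $\Gamma$ only through a lower bound for the lengths of its circles.
\end{theorem}

For the original system these results read as follows.

\begin{theorem}[Existence of traveling waves]\label{T3}
Let $0<p\le1$, $\chi>0$, $\varepsilon\ge0$ and $u_-,w_+>0$. The pair obtained from $(N,A)$ by \eqref{change} is a smooth traveling wave $(U,W)(x_1-st)$ of \eqref{model}. It satisfies \eqref{ends}, $U'<0$ and $W'>0$.
\end{theorem}

\begin{theorem}[Nonlinear stability]\label{T4}
Let $0<p\le1$ and $0\le\varepsilon\le\chi$, and let $\Gamma$ and $u_-,w_+>0$ be arbitrary. There is $c_1>0$ with the following property. If $u_0=U+\nabla\cdot\phi_0\ge0$, $w_0=We^{-\psi_0}$ and
\begin{equation}\label{small}
\|\phi_0\|_{1/U}+\|u_0-U\|_{m,U^{-2\beta}}+\|\psi_0\|_{m+1,W/W'}\le c_1,
\end{equation}
then \eqref{model} has a unique global solution with data $(u_0,w_0)$ in the class corresponding to \eqref{class}. It satisfies $u\ge0$, $w>0$ and
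\[
\sup_{x\in\Omega}\Big(|u-U|+\Big|\frac wW-1\Big|+\Big|\nabla\ln\frac wW\Big|\Big)\to0\quad\text{as }t\to\infty,
\]
where $U$ and $W$ are evaluated at $x_1-st$.
\end{theorem}

\begin{remark}
Take $d=m=2$ and $p=\chi=1$. The data in \cite{CCKL,CC} are small in the norm $\|\phi_0\|_{3,1/U}+\|\psi_0\|_3+\|\nabla\psi_0\|_{2,1/U}$. By Theorem \ref{T1}, $W/W'\le C/U$, and $1/U$ is comparable to $1+e^{sx_1}$. Hardy's inequality therefore gives $\|\psi_0\|_{1/U}\le C(\|\psi_0\|+\|\nabla\psi_0\|_{1/U})$. So that norm dominates the left side of \eqref{small}, and Theorem \ref{T4} applies to the same class of data for every $\lambda>0$ and $0\le\varepsilon\le1$.
\end{remark}

\begin{remark}
Every $f\in C_c^\infty(\Omega)$ with $\int f=0$ is the divergence of a field in $C_c^\infty(\Omega)$. If $\Gamma$ contains $l\ge2$ lines, no condition on $\int f$ is needed. Indeed, let $x'\in\R^{l+1}$ collect the unbounded variables, and let $0\not\equiv\zeta\ge0$ be a smooth function on the unit sphere, supported where $x_1<0$. Cut off the divergence-free field $\zeta(x'/|x'|)\,x'/|x'|^{l+1}$ near $x'=0$. The result lies in $L^2_{1/U}$, and its divergence is in $C_c^\infty$ with nonzero integral. Hence on $\R^d$ with $d\ge3$, Theorem \ref{T4} covers all sufficiently small multiples of any smooth compactly supported perturbation.
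\end{remark}

\begin{remark}
The condition $\varepsilon\le\chi$ is used only in Lemma \ref{L2}, and we do not claim that it is sharp. We do not treat $\varepsilon>\chi$, or perturbations of nonzero mass when $l\le1$. Our constants depend on $\varepsilon$, whereas those of \cite{CC} are uniform for small $\varepsilon$.
\end{remark}

\section{Existence of traveling waves}\label{S3}

The waves are known for $p=1$ \cite{WH,LLW,Wang} and for $\varepsilon=0$ \cite{LLLM}. We give a short construction that covers all cases. From now on,
\[
X=1-Q,\qquad P=Q+\delta Q^2,\qquad b=1+2\delta Q,\qquad \mu=N^{p-1}.
\]
Then \eqref{ode} gives
\begin{equation}\label{rel}
N'=-\frac{XN}{\mu},\qquad \nu Q'=N-P,\qquad P'=bQ',\qquad \mu'=(1-p)X .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\nu=0$, then $Q=N$ and $N'=-N^{2-p}(1-N)$. The right side is locally Lipschitz on $[0,\infty)$, vanishes at $0$ and $1$, and is negative in between. This gives existence, uniqueness and monotonicity.

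Let $\nu>0$. The equilibrium $(1+\delta,1)$ is a saddle. Its positive eigenvalue $\tau$ solves $\nu\tau^2+(1+2\delta)\tau=(1+\delta)^{2-p}$, with eigenvector $(\nu\tau+1+2\delta,1)$. Hence one branch of the unstable manifold enters $\{Q>1,\,N>P\}$ and the other enters $\{0<Q<1,\,0<N<P\}$. On the curve $N=P$ we have $(N-P)'=N'$, which has the sign of $Q-1$. Also, the line $N=0$ is invariant. It follows that both regions are forward invariant. The first branch therefore cannot reach the origin. Along the second, $N$ and $Q$ decrease strictly. So it converges to an equilibrium with $0\le Q<1$, which must be $(0,0)$.

In both cases $N=-(N^p)'/(pX)$, and $X\ge X(0)>0$ for $z\ge0$. Thus $N$ is integrable on $(0,\infty)$, and so is $Q\le N-\nu Q'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\bar u(1+\delta)=u_-$, $A(+\infty)=0$ and $A(-\infty)=+\infty$. Moreover $W'/W=sQ/\chi>0$. The claim follows from Theorem \ref{T1}.
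\end{proof}

We call a positive function $g(z)$ \emph{admissible} if $g'/g$ and all its derivatives are bounded. Products and real powers of admissible functions are admissible. For such $g$, the norms $\|f\|_{k,g}$ and $\|g^{1/2}f\|_k$ are equivalent.

\begin{lemma}\label{profile}
The functions $N$, $Q$, $P$ and $\mu$ are admissible, all derivatives of $\mu$ of positive order are bounded, and $c\le\mu\le C(1+|z|)$. If $p<1$, then $P\le CN$. In all cases $\mu X'\to0$ as $z\to+\infty$.
\end{lemma}

\begin{proof}
Let $\nu>0$. The functions $Q$, $N$, $1/\mu$ and $N/P$ are bounded. By \eqref{rel}, the derivative of each is a polynomial in these four functions. The same is true of $N'/N$, $Q'/Q$, $P'/P$ and $\mu'$. This proves the first sentence. For $\nu=0$ the argument is the same, with $Q=P=N$.

If $p<1$ and $\nu>0$, then
\[
\nu\Big(\frac QN\Big)'\le1-\Big(1-\frac\nu\mu\Big)\frac QN ,
\]
and $\mu\to\infty$ as $z\to+\infty$. So $Q/N$ is bounded, and $\mu X'=\mu(P-N)/\nu\le CN^p\to0$. If $p=1$ and $\nu>0$, then $\mu X'=(P-N)/\nu\to0$. If $\nu=0$, then $P=N$ and $\mu X'=XN\to0$.
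\end{proof}

\section{Nonlinear stability}\label{S4}

In this section $0\le\delta\le1$. The constants $c,C>0$ never depend on time or on the solution. They depend on $\Gamma$ only through Lemma \ref{product}, except at the very end of the proof of \eqref{conv}.

\subsection{Reformulation of the problem}

Write
\[
n=N+v,\qquad v=N^\beta\eta,\qquad a=A+\psi .
\]
Let $K(\eta)=\frac1p\big((1+\eta)^p-1\big)-\eta$, so that $K\equiv0$ if $p=1$. In all cases $\frac1pn^p=\frac1pN^p+\mu v+N^pK(\eta)$. Since the wave has zero flux, the flux in \eqref{sys} equals
\[
\nabla(\mu v)+Xve_1+N\nabla\psi+\nabla\big(N^pK(\eta)\big)+v\nabla\psi .
\]
By \eqref{rel}, the first two terms add up to $N\nabla(\mu v/N)$. We define $\phi$ as $\phi_0$ plus the time integral of the flux. Then $v=\nabla\cdot\phi$, and \eqref{sys} is equivalent to
\begin{equation}\label{lin}
\left\{\begin{aligned}
\phi_t&=N\nabla\Big(\frac\mu Nv+\psi\Big)+N^\beta r,\qquad v=\nabla\cdot\phi,\\
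\psi_t&=\nu\Delta\psi+b\psi_z+v+G,
\end{aligned}\right.
\end{equation}
with data $(\phi_0,\psi_0)$, where
\begin{equation}\label{nonlin}
r=\eta\nabla\psi+\mu K'(\eta)\nabla\eta-pXK(\eta)e_1,\qquad G=-\delta|\nabla\psi|^2 .
\end{equation}
We shall use two other forms of the first equation. With $\gamma=2-p-\beta>0$, we have $\phi_t=N^\beta J$, where
\[
J=\mu\nabla\eta+\gamma X\eta e_1+N^{1-\beta}\nabla\psi+r .
\]
Taking the divergence gives
\begin{align}
v_t&=\nabla\cdot\big(\mu\nabla v+(2-p)Xve_1+N\nabla\psi+N^\beta r\big),\label{veq}\\
\eta_t&=\nabla\cdot J-\frac{\beta X}{\mu}J^1,\label{etaeq}
\end{align}
where $J^1=J\cdot e_1$.

\subsection{Energy estimates}

The weight for $\psi$ is
\begin{equation}\label{omega}
\omega=\frac hP+\frac{\delta}{2(1+\delta Q)}=1+\frac{X(h+\delta Q)}{P},\qquad h=1+\frac\delta2 .
\end{equation}
It is admissible and comparable to $1/Q$, and it equals $1/N$ when $\nu=0$. By Theorem \ref{T1}, Lemma \ref{profile} and the choice of $\beta$,
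\begin{equation}\label{weights}
1\le\omega\le\frac CN,\qquad \mu\le C\omega,\qquad N^{2\beta-1}\le\frac C\mu .
\end{equation}
In particular,
\begin{equation}\label{transfer}
\|N^\beta f\|_{k,1/N}\le C\|f\|_{k,1/\mu}.
\end{equation}
For $-1\le k\le m$ define
\begin{align*}
E_k&=\|\phi\|_{1/N}^2+\|\psi\|_{k+1,\omega}^2+\|\eta\|_k^2,\\
D_k&=\|v\|_{\mu/N}^2+\|\psi\|_{|N'|/P^2}^2+\nu\|\nabla\psi\|_{k+1,\omega}^2
+\|\eta\|_{k,1/\mu}^2+\|\nabla\eta\|_{k,\mu}^2+\|\nabla\psi\|_{k,\omega/\mu}^2 ,
\end{align*}
with the convention that norms of order $-1$ are omitted. From $\mu\ge c$ and \eqref{transfer},
\begin{equation}\label{lower}
\begin{aligned}
\|\eta\|_{k,1/\mu}^2&\le CD_{k-1}&&(1\le k\le m+1),\\
\|v\|_{k,1/N}^2&\le CD_{k-1}&&(0\le k\le m+1).
\end{aligned}
\end{equation}
The size of the forcing is measured by
\[
M=\|r\|_{m,1/\mu}+\|G\|_{m,\omega}.
\]
For $0<T\le\infty$, let $Y(0,T)$ be the Banach space of pairs $\xi=(\eta,\psi)$, continuous in time with values in $H^m\times H^{m+1}_\omega$, for which
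\[
\tn{\xi}_T^2:=\sup_{t\le T}\big(\|\eta\|_m^2+\|\psi\|_{m+1,\omega}^2\big)+\int_0^TD_m\,\mathrm dt<\infty .
\]

\begin{proposition}\label{P1}
If $E_m(0)$ is small enough, then \eqref{lin}--\eqref{nonlin} has a solution with $(\eta,\psi)\in Y(0,\infty)$, and
\[
\sup_{t\ge0}E_m+\int_0^\infty(D_m+M^2)\,\mathrm dt\le CE_m(0).
\]
For each $T$, it is the only solution with $(\eta,\psi)\in Y(0,T)$.
\end{proposition}

This will follow by contraction from a linear estimate that is uniform in time.

\begin{proposition}[\emph{A priori} estimate]\label{P2}
Let $E_m(0)<\infty$ and $T<\infty$. Let $r\in L^2(0,T;H^m_{1/\mu})$ and $G\in L^2(0,T;H^m_\omega)$ be given, with $G=0$ if $\nu=0$. Then the linear problem \eqref{lin} has a unique solution with $(\eta,\psi)\in Y(0,T)$, and
\begin{equation}\label{apriori}
\sup_{t\le T}E_m+\int_0^TD_m\,\mathrm dt\le C\Lambda,
\end{equation}
where
\[
\Lambda:=E_m(0)+\Big(\int_0^TM\,\mathrm dt\Big)^2+\int_0^TM^2\,\mathrm dt .
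\]
The constant $C$ is independent of $T$ and $\Gamma$.
\end{proposition}

We begin with the estimates for products and for the nonlinear terms. Put $S_j=(j,j+1)\times\Gamma$ and $[f]=\sup_{j\in\mathbb Z}\|f\|_{H^m(S_j)}$.

\begin{lemma}\label{product}
For admissible $g$,
\[
\|f\|_{L^\infty}\le C[f],\qquad \|f_1f_2\|_{m,g}\le C[f_1]\,\|f_2\|_{m,g}.
\]
Moreover, $[f]\le C(\|f\|_{1/\mu}+\|\nabla f\|_{m,\mu})$ for $f\in H^m$. The constants depend on $\Gamma$ only through a lower bound for the lengths of its circles.
\end{lemma}

\begin{proof}
Since $m>d/2$, the space $H^m(S_j)$ is an algebra that embeds in $L^\infty$. The constants have the stated dependence, as one sees by cutting $S_j$ into boxes of comparable size. An admissible weight varies by a bounded factor on each $S_j$, so summing over $j$ gives the product estimate. The last inequality follows from $\mu\ge c$ and
\[
\sup_z\int_\Gamma f^2\,\mathrm dy\le2\int|ff_z|\le2\|f\|_{1/\mu}\|f_z\|_\mu. \qedhere
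\]
\end{proof}

\begin{lemma}\label{Lnon}
There is $c_*>0$ with the following property. Let $\tn{\xi}_T,\tn{\bar\xi}_T\le c_*$, let $(r,G)$ and $(\bar r,\bar G)$ be given by \eqref{nonlin}, and set $\widetilde M=\|r-\bar r\|_{m,1/\mu}+\|G-\bar G\|_{m,\omega}$. Then
\[
\|\widetilde M\|_{L^1(0,T)}+\|\widetilde M\|_{L^2(0,T)}\le C\big(\tn{\xi}_T+\tn{\bar\xi}_T\big)\tn{\xi-\bar\xi}_T .
\]
\end{lemma}

\begin{proof}
The field $r$ is a sum of three products $F(\eta)\ell(\xi)$. Here $F$ is one of $\eta$, $K'(\eta)$, $-pK(\eta)/\eta$, and $\ell(\xi)$ is $\nabla\psi$, $\mu\nabla\eta$, $X\eta e_1$, respectively. Each $\ell$ is linear, with $\|\ell(\xi)\|_{m,1/\mu}^2\le CD_m(\xi)$. Each $F$ is analytic in the unit disc and vanishes at $0$. Its power series converges in the algebras $H^m(S_j)$ when $c_*$ is small, and so $[F(\eta)-F(\bar\eta)]\le C[\eta-\bar\eta]$. For $G$ we use $\delta\|\nabla\psi\|_{m,\omega}^2\le CD_m(\xi)$, which holds because $\delta>0$ implies $\nu>0$.

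With $\Theta(\xi)=[\eta]+\delta[\nabla\psi]$, Lemma \ref{product} now gives
\[
\widetilde M\le C\Theta(\xi-\bar\xi)D_m(\xi)^{1/2}+C\Theta(\bar\xi)D_m(\xi-\bar\xi)^{1/2}.
\]
Clearly $\sup_{t\le T}\Theta(\xi)\le C\tn{\xi}_T$, which yields the $L^2$ bound. By the last inequality of Lemma \ref{product}, we also have $\Theta(\xi)^2\le CD_m(\xi)$. This yields the $L^1$ bound.
\end{proof}

The coefficient $\mu$ is unbounded when $p<1$, so we include a proof of solvability.

\begin{lemma}\label{Lsolve}
Under the assumptions of Proposition \ref{P2}, the problem \eqref{lin} has a unique solution with $(\eta,\psi)\in Y(0,T)$. It satisfies $\phi\in H^1(0,T;L^2_{1/N})$.
\end{lemma}

\begin{proof}
It suffices to treat $T\le T_0\le1$, with $T_0$ independent of the data. First let $\psi\in C([0,T];H^{m+1}_\omega)$ be given. Put $\mathcal V=\{\eta\in H^m:\nabla\eta\in H^m_\mu\}$. Since $\mu\le C(1+|z|)$, cutting off and mollifying shows that $C_c^\infty$ is dense in $\mathcal V$. Define
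\[
B(J,\zeta)=\sum_{|\alpha|\le m}\int\Big(\partial^\alpha J\cdot\nabla\partial^\alpha\zeta+\beta\,\partial^\alpha\Big(\frac{XJ^1}{\mu}\Big)\partial^\alpha\zeta\Big).
\]
By Lemma \ref{profile}, $|B(J,\zeta)|\le C\|J\|_{m,1/\mu}\|\zeta\|_{\mathcal V}$ and
\[
B(\mu\nabla\eta+\gamma X\eta e_1,\eta)\ge\tfrac12\|\nabla\eta\|_{m,\mu}^2-C\|\eta\|_m^2 .
\]
We apply the theorem of J.-L.~Lions \cite[Theorem 10.9]{Brezis} to the triple $\mathcal V\subset H^m\subset\mathcal V'$. It states that a bounded bilinear form with such a lower bound defines a uniquely solvable evolution problem, for data in $H^m$ and forcing in $L^2(0,T;\mathcal V')$. We obtain a unique $\eta\in C([0,T];H^m)\cap L^2(0,T;\mathcal V)$ with $\langle\eta_t,\zeta\rangle+B(J,\zeta)=0$ for all $\zeta\in\mathcal V$. The difference of the two sides of \eqref{etaeq} is then a tempered distribution annihilated by $\sum_{|\alpha|\le m}(-1)^{|\alpha|}\partial^{2\alpha}$. The symbol of this operator is at least $1$, so \eqref{etaeq} holds. Conversely, every solution of \eqref{etaeq} in this class solves the variational problem. Testing with $\eta$ gives
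\[
\|\eta\|_{L^2(\mathcal V)}\le C\big(\|\eta(0)\|_m+\|r\|_{L^2(H^m_{1/\mu})}+T^{1/2}\sup_t\|\psi\|_{m+1,\omega}\big).
\]

Next let $\eta\in L^2(0,T;\mathcal V)$ be given. Written for $\omega^{1/2}\psi$, the second equation of \eqref{lin} is a heat equation ($\nu>0$) or a transport equation ($\nu=0$). Its lower order coefficients are bounded with all their derivatives. By \eqref{weights}, $\|v\|_{m+1,\omega}\le C\|\eta\|_{\mathcal V}$. So there is a unique solution $\psi\in C([0,T];H^{m+1}_\omega)$, and
\begin{multline*}
\sup_t\|\psi\|_{m+1,\omega}+\nu\|\psi\|_{L^2(H^{m+2}_\omega)}\\
\le C\big(\|\psi_0\|_{m+1,\omega}+\|G\|_{L^2(H^m_\omega)}+T^{1/2}\|\eta\|_{L^2(\mathcal V)}\big).
\end{multline*}
The composition of the two solution maps has Lipschitz constant at most $CT$. It is therefore a contraction for small $T_0$. Finally, $\phi_t=N^\beta J$ belongs to $L^2(0,T;L^2_{1/N})$ by \eqref{transfer}.
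\end{proof}

In the next three lemmas, $(\phi,\psi)$ is this solution. The integrations by parts are justified by inserting a cut-off $\zeta(z/L)$, which makes the weights harmless, and letting $L\to\infty$. The function $\mu\,\partial_z(\zeta(z/L))$ is bounded uniformly in $L$ and is supported in $|z|\ge L$. Hence each error term is bounded by the tail of a convergent space-time integral. The integrands are $|\phi|(|v|/N+|\psi|)$, $|\partial^\alpha\eta||\partial^\alpha J|/\mu$, and $\omega$ times a product of two functions in $L^2(0,T;L^2_\omega)$.

The main step is the basic $L^2$ estimate.

\begin{lemma}\label{L2}
We have
\[
\ddt E_{-1}+\frac1{40}D_{-1}\le CME_{-1}^{1/2}.
\]
\end{lemma}

\begin{proof}
For an admissible weight $g\le C\omega$, define
\[
\mathcal A_g=-\int g\psi(\nu\Delta\psi+b\psi_z)=\nu\int g|\nabla\psi|^2+\frac12\int(bg-\nu g')'\psi^2 .
\]
Multiply the equations in \eqref{lin} by $\phi/N$ and $\omega\psi$. Using $\nabla\cdot\phi=v$, we get
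\begin{equation}\label{basic}
\frac12\ddt E_{-1}+\int\frac\mu Nv^2+\mathcal A_\omega=\int(\omega-1)v\psi+\int N^{\beta-1}\phi\cdot r+\int\omega\psi G .
\end{equation}
By \eqref{transfer}, the last two terms are at most $CME_{-1}^{1/2}$.

We now bound $\mathcal A_\omega$ from below. Put $g_1=1/P$ and $g_2=1/(1+\delta Q)$, so that $\mathcal A_\omega=h\mathcal A_{g_1}+\frac\delta2\mathcal A_{g_2}$. By \eqref{rel},
\[
bg_1-\nu g_1'=\frac{bN}{P^2},\qquad bg_2-\nu g_2'=1+\frac{\delta N}{(1+\delta Q)^2}.
\]
Since $N'<0$, $Q'<0$ and $b^2\ge\delta P$, it follows that
\begin{align}
\frac12(bg_1-\nu g_1')'&=-\frac b2\frac{|N'|}{P^2}+(b^2-\delta P)\frac{N|Q'|}{P^3}\ge-\frac32\frac{|N'|}{P^2},\label{g1}\\
\frac12(bg_2-\nu g_2')'&\ge-\frac{\delta|N'|}{2(1+\delta Q)^2}=-\frac{\delta Q^2}{2}\frac{|N'|}{P^2}.\label{g2}
\end{align}
In particular,
\begin{equation}\label{A1}
\mathcal A_\omega\ge\nu\|\nabla\psi\|_\omega^2-\frac52\int\frac{|N'|}{P^2}\psi^2 .
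\end{equation}
For a positive lower bound we use the Hardy inequality
\[
0\le\nu\int g_1\Big(\psi_z-\frac{Q'}Q\psi\Big)^2=\nu\int g_1\psi_z^2+\int\frac{(\nu g_1Q')'}{Q}\psi^2 .
\]
Here $\nu g_1Q'=N/P-1$, and so
\[
\frac{(\nu g_1Q')'}{Q}=(1+\delta Q)\Big(-\frac{|N'|}{P^2}+b\,\frac{N|Q'|}{P^3}\Big).
\]
Subtract this from the identity in \eqref{g1}. Since
\[
1+\delta Q-\frac b2=\frac12,\qquad b^2-\delta P-b(1+\delta Q)=\delta^2Q^2\ge0,
\]
we obtain $\mathcal A_{g_1}\ge\frac12\int|N'|P^{-2}\psi^2$. Together with \eqref{g2}, this gives
\begin{equation}\label{A2}
\mathcal A_\omega\ge\int\varrho\,\psi^2,\qquad \varrho:=\frac{2h-\delta^2Q^2}{4}\,\frac{|N'|}{P^2}\ge\frac{|N'|}{2P^2}.
\end{equation}

It remains to absorb the cross term in \eqref{basic}. For $0\le Q\le1$ and $0\le\delta\le1$,
\begin{align*}
X(h+\delta Q)^2+\delta^2Q^2&=h^2+h\big(\tfrac32\delta-1\big)Q-(2\delta-\delta^2)Q^2-\delta^2Q^3\\
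&\le h^2+\delta\big(\tfrac12hQ-Q^2\big)\le\tfrac{17}{16}h^2\le\tfrac{51}{32}h .
\end{align*}
Hence $X(h+\delta Q)^2\le\frac{51}{64}(2h-\delta^2Q^2)$, and $\frac{51}{64}<(\frac9{10})^2$. By \eqref{omega} and $X=\mu|N'|/N$,
\[
(\omega-1)^2\le4\Big(\frac9{10}\Big)^2\frac\mu N\,\varrho,\qquad\text{so}\qquad
|(\omega-1)v\psi|\le\frac9{10}\Big(\frac\mu Nv^2+\varrho\psi^2\Big).
\]
Inserting this and \eqref{A2} into \eqref{basic} yields
\[
\frac12\ddt E_{-1}+\frac1{10}\big(\|v\|_{\mu/N}^2+\mathcal A_\omega\big)\le CME_{-1}^{1/2}.
\]
Finally, \eqref{A1} and \eqref{A2} show that $D_{-1}\le\|v\|_{\mu/N}^2+8\mathcal A_\omega$.
\end{proof}

We turn to the derivatives of $\psi$. When $\nu=0$ they are damped by the transport where $N$ is small, and by the coupling elsewhere, as in \cite{JLW,LLLM}. A single cross term combines the two effects.

\begin{lemma}\label{Lpsi}
Let $|\alpha|=k\le m$ and $\Psi=\partial^\alpha\psi$. There is a function $I_\alpha(t)$ with $|I_\alpha|\le C\|\eta\|_kE_{k-1}^{1/2}$ such that
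\[
\ddt\Big(\frac12\|\nabla\Psi\|_\omega^2+I_\alpha\Big)+\frac14\|\nabla\Psi\|_{\omega/\mu}^2+\frac\nu2\|\nabla^2\Psi\|_\omega^2\le C(D_{k-1}+M^2).
\]
\end{lemma}

\begin{proof}
Let $\nu>0$, and take $I_\alpha=0$. Then $\|\nabla\psi\|_{k,\omega}^2\le CD_{k-1}$, which already controls $\|\nabla\Psi\|^2_{\omega/\mu}$. We have $\Psi_t=\nu\Delta\Psi+f_0$ with $f_0=\partial^\alpha(b\psi_z+v+G)$. By \eqref{weights} and \eqref{lower}, $\|f_0\|_\omega^2\le C(D_{k-1}+M^2)$. The claim follows from $|\omega'|\le C\omega$ and Young's inequality, applied to
\[
\frac12\ddt\|\nabla\Psi\|_\omega^2+\nu\|\nabla^2\Psi\|_\omega^2=-\nu\int\omega'\nabla\Psi\cdot\nabla\Psi_z-\int f_0(\omega\Delta\Psi+\omega'\Psi_z).
\]

Let $\nu=0$. Then $P=Q=N<1$ and $\omega=1/N$. Put $\sigma=\omega/\mu=N^{-p}\le\omega$. By \eqref{rel},
\[
\omega'=\frac{|N'|}{P^2}=X\sigma,\qquad \mu\sigma'=pX\sigma,\qquad |\sigma'|+|(X\sigma)'|\le CX\sigma .
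\]
Set $V=\partial^\alpha v$. By \eqref{lin} and \eqref{veq},
\[
\Psi_t=\Psi_z+V,\qquad V_t=\nabla\cdot(\mu\nabla V+N\nabla\Psi+f),
\]
where, in terms of commutators,
\[
f=[\partial^\alpha,\mu]\nabla v+[\partial^\alpha,N]\nabla\psi+\partial^\alpha\big((2-p)Xve_1+N^\beta r\big).
\]
The field $f$ contains at most $k$ derivatives of $v$, $\psi$ and $N^\beta r$, with bounded coefficients. It does not contain $\psi$ undifferentiated. Thus \eqref{transfer} and \eqref{lower} give
\begin{equation}\label{fbound}
\|V\|_\sigma^2+\|f\|_\sigma^2+\|\Psi\|_{X\sigma}^2\le C(D_{k-1}+M^2).
\end{equation}
For $k=0$, the last term on the left is the second term of $D_{-1}$.

Take $I_\alpha=\int\sigma V\Psi$. Then $|I_\alpha|\le\|V\|_{1/N}\|\Psi\|_\omega\le C\|\eta\|_kE_{k-1}^{1/2}$. Integration by parts gives
\begin{align*}
\frac12\ddt\|\nabla\Psi\|_\omega^2+\frac12\|\nabla\Psi\|_{X\sigma}^2&=\int\omega\nabla V\cdot\nabla\Psi,\\
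\ddt I_\alpha+\|\nabla\Psi\|_{N\sigma}^2&=-\int\omega\nabla V\cdot\nabla\Psi+p\int V(X\sigma\Psi)_z-\int\sigma f\cdot\nabla\Psi\\
&\quad-\int\sigma'\Psi(N\Psi_z+f^1)+\int\sigma V(\Psi_z+V).
\end{align*}
Add the two identities. The terms with $\nabla V$ cancel, and $X/2+N\ge1/2$. The other terms on the right are at most $\frac14\|\nabla\Psi\|_\sigma^2$ plus a constant times the left side of \eqref{fbound}.
\end{proof}

The last estimate concerns the density. For $p<1$ it uses the weight $N^{-2}$ of \cite{LLLM}, which keeps $n/N$ close to $1$.

\begin{lemma}\label{Leta}
For $0\le k\le m$,
\[
\ddt\sum_{|\alpha|=k}\|\partial^\alpha\eta\|^2+c\big(\|\eta\|_{k,1/\mu}^2+\|\nabla\eta\|_{k,\mu}^2\big)\le C\big(D_{k-1}+\|\nabla\psi\|_{k,\omega/\mu}^2+M^2\big).
\]
\end{lemma}

\begin{proof}
Let $k=0$. Multiply \eqref{etaeq} by $\eta$ and use $\beta+\gamma=2-p$. This gives
\begin{multline*}
\frac12\ddt\|\eta\|^2+\|\nabla\eta\|_\mu^2+\int\Big(\beta\gamma X^2-\frac{2-p}{2}\mu X'\Big)\frac{\eta^2}{\mu}\\
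=-\int\Big(\nabla\eta+\frac{\beta X}\mu\eta e_1\Big)\cdot\big(N^{1-\beta}\nabla\psi+r\big).
\end{multline*}
By Lemma \ref{profile}, the bracket on the left is bounded and tends to $\beta\gamma>0$ as $z\to+\infty$. It is therefore at least $\beta\gamma/2$ on some half-line $z\ge z_0$. For $z\le z_0$ we have $\eta^2/\mu\le C\mu v^2/N$. So the integral on the left is at least $\frac12\beta\gamma\|\eta\|_{1/\mu}^2-CD_{-1}$. The right side is at most
\[
C\big(\|\nabla\eta\|_\mu+\|\eta\|_{1/\mu}\big)\big(\|\nabla\psi\|_{1/\mu}+M\big).
\]
Young's inequality and $\omega\ge1$ give the claim.

Let $|\alpha|=k\ge1$, and put $Z=\|\eta\|_{k,1/\mu}+\|\nabla\psi\|_{k,1/\mu}+M$. Since the derivatives of $\mu$ are bounded,
\[
\|\partial^\alpha J-\mu\nabla\partial^\alpha\eta\|_{1/\mu}\le CZ,\qquad \|J\|_{k,1/\mu}\le C(\|\nabla\eta\|_{k,\mu}+Z).
\]
Since $1/\mu$ is admissible,
\[
\Big|\int\partial^\alpha\eta\;\partial^\alpha\Big(\frac{XJ^1}\mu\Big)\Big|\le C\|\eta\|_{k,1/\mu}\|J\|_{k,1/\mu}.
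\]
Applying $\partial^\alpha$ to \eqref{etaeq} and multiplying by $\partial^\alpha\eta$, we thus find
\[
\frac12\ddt\|\partial^\alpha\eta\|^2+\|\nabla\partial^\alpha\eta\|_\mu^2\le CZ(\|\nabla\eta\|_{k,\mu}+Z).
\]
Sum over $|\alpha|=k$. By \eqref{lower}, both $\|\eta\|_{k,1/\mu}^2$ and $\|\nabla\eta\|_{k-1,\mu}^2$ are at most $CD_{k-1}$. Young's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P2}]
Existence and uniqueness are given by Lemma \ref{Lsolve}. We show by induction on $k$ that
\[
\sup_{t\le T}E_k+\int_0^TD_k\,\mathrm dt\le C\Lambda .
\]
Lemma \ref{L2} gives $E_{-1}(t)^{1/2}\le E_{-1}(0)^{1/2}+C\int_0^TM\,\mathrm dt$, and then the claim for $k=-1$. Assume the claim for $k-1$, and put $H=\sup_{t\le T}\|\eta\|_k<\infty$. Integrating Lemma \ref{Lpsi} and summing over $|\alpha|=k$, we get
\[
\sup_{t\le T}\|\psi\|_{k+1,\omega}^2+\int_0^T\big(\|\nabla\psi\|_{k,\omega/\mu}^2+\nu\|\nabla\psi\|_{k+1,\omega}^2\big)\mathrm dt\le C\Lambda+C\Lambda^{1/2}H .
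\]
Lemma \ref{Leta} then gives
\[
H^2+\int_0^T\big(\|\eta\|_{k,1/\mu}^2+\|\nabla\eta\|_{k,\mu}^2\big)\mathrm dt\le C\Lambda+C\Lambda^{1/2}H .
\]
Hence $H^2\le C\Lambda$, and the claim holds for $k$. No constant in Lemmas \ref{L2}--\ref{Leta} depends on $\Gamma$.
\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Proposition \ref{P1}]
Fix the data. For $\xi\in Y(0,\infty)$ with $\tn{\xi}_\infty\le c_*$, compute $(r,G)$ from \eqref{nonlin}, and let $\mathcal T\xi$ be the pair $(\eta,\psi)$ that solves \eqref{lin}. By Proposition \ref{P2} and Lemma \ref{Lnon}, there are $C_1,C_2\ge1$ such that, for all $T\le\infty$,
\begin{align*}
\tn{\mathcal T\xi}_T&\le C_1E_m(0)^{1/2}+C_2\tn{\xi}_T^2,\\
\tn{\mathcal T\xi-\mathcal T\bar\xi}_T&\le C_2\big(\tn{\xi}_T+\tn{\bar\xi}_T\big)\tn{\xi-\bar\xi}_T .
\end{align*}
Let $R=\min\{c_*,1/(4C_2)\}$, and assume $C_1E_m(0)^{1/2}\le R/4$. Then $\mathcal T$ is a contraction of the closed ball of radius $R$ in $Y(0,\infty)$. Its fixed point satisfies $\tn{\xi}_\infty\le2C_1E_m(0)^{1/2}\le R/2$. The stated estimate follows from Lemma \ref{Lnon} and \eqref{apriori}.

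Let $\bar\xi\in Y(0,T)$ be another solution. The function $t\mapsto\tn{\bar\xi}_t$ is continuous and is at most $R/4$ at $t=0$. As long as it is at most $R$, the contraction estimate gives $\bar\xi=\xi$ on $[0,t]$, so it is in fact at most $R/2$. Thus $\bar\xi=\xi$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The quantity $E_m(0)$ is comparable to $I_0^2$. Since $\nabla v=N^\beta(\nabla\eta-\beta X\eta e_1/\mu)$, the class \eqref{class} is equivalent to $(\eta,\psi)\in Y(0,T)$ for all $T<\infty$. So Proposition \ref{P1} gives every assertion except \eqref{conv}.

Put $\mathcal Y(t)=\|v\|^2+\|\nabla\psi\|^2$. By \eqref{weights} and \eqref{lower},
\[
\|v\|_1^2+\|\nabla\psi\|_1^2\le CD_m .
\]
By \eqref{lin} and \eqref{transfer}, $\|\phi_t\|^2+\|\psi_t\|^2\le C(D_m+M^2)$. Therefore
\[
|\mathcal Y'|=2\Big|\int\nabla v\cdot\phi_t+\int\Delta\psi\,\psi_t\Big|\le C(D_m+M^2).
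\]
Both $\mathcal Y$ and $\mathcal Y'$ are integrable on $(0,\infty)$, so $\mathcal Y(t)\to0$. The functions $v$ and $\nabla\psi$ are bounded in $H^m$ with $m>d/2$. By interpolation they tend to $0$ in $L^\infty$. Finally, averaging over a box of length $L\ge1$ in $z$ and of fixed cross-section gives
\[
\|\psi\|_{L^\infty}\le C\big(L^{-1/2}\|\psi\|+L\|\nabla\psi\|_{L^\infty}\big).
\]
Letting $t\to\infty$ and then $L\to\infty$ proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The condition $\varepsilon\le\chi$ means $\delta\le1$. Under \eqref{change} we have $U=\bar uN$ and $W/W'=\chi/(sQ)$, so the left side of \eqref{small} is comparable to $I_0$. Theorem \ref{T2} gives the unique global solution. Since $w/W=e^{-\kappa(a-A)/\chi}$, we have $w>0$, and the convergence follows from \eqref{conv}.

It remains to check that $u\ge0$. If $p<1$, then $n=N(1+\eta)$ with $\|\eta\|_{L^\infty}<1$. If $p=1$, the negative part $n^-$ lies in $H^1$, because $N\le|v|$ on $\{n<0\}$ and $|N'|\le N$. We test the first equation of \eqref{sys} with $n^-$. Since $\nabla a$ is bounded, this gives $\ddt\|n^-\|^2\le C\|n^-\|^2$. Hence $n^-\equiv0$.
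\end{proof}

\end{document}
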